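# Exact series for the Airy process and for KPZ growth from a seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Airy process governs the fluctuations of the PNG droplet and of crystal facet edges. Its one-point law is the Tracy–Widom distribution $F$, while its multi-point laws are known as Fredholm determinants. We prove that all of these laws are *linear* in $F$. Each is the sum of a convergent series of derivatives of $F$, with polynomial coefficients computed from Brownian motion. The same holds for the KPZ fixed point started from any compactly supported profile. The two-point function of the Airy process turns out to be an entire function of the square root of the distance, with Taylor coefficients linear in the moments of $F$.

## 1 Introduction

The PNG droplet [2], the facet edge of the 3D Ising corner [3] and the top eigenvalue of Dyson's Brownian motion share one scaling limit, the Airy process $\mathcal A(\tau)$. Spohn's survey [1] explains how it arises from determinantal line ensembles. At a single point its law is the GUE Tracy–Widom distribution $F$, which is explicit in terms of Painlevé II [4]. At two or more points the survey has no comparable formula. For the two-point function
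$$
C(\tau)=\mathbb E\big(\mathcal A(\tau)-\mathcal A(0)\big)^2
$$
it records only the behavior as $\tau\to0$ and $\tau\to\infty$.

There has been much progress since then. Fredholm determinants are available for continuous barriers [5] and for general initial data, through the KPZ fixed point [6]. They solve the KP equation [7], have contour integral forms [8], and can be expanded around flat data [9]. The asymptotic expansion at large $\tau$, begun in [10, 11], was carried to order $\tau^{-10}$ by Shinault and Tracy [12]. At small $\tau$ the increments are asymptotically Brownian [13], and the best expansion we know of is $C(\tau)=2\tau+O(\tau^2)$, see [2, 12].

We show that the multi-point laws can be computed exactly from $F$. Theorem 1 expresses every fixed-time distribution of the KPZ fixed point with a compactly supported seed, in particular of the Airy process, as a convergent series whose terms have the form $\sum a_{jl}\,s^jF^{(l)}(s)$. For seeds with parabolic decay the series converges at large growth times. Theorem 2 states that $C(\tau)$ is the sum of a power series in $\sqrt\tau$ **for every** $\tau\ge0$, with coefficients linear in the moments $m_j=\int s^j\,dF(s)$. The series begins
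$$
C(\tau)=2\tau+\frac43\,m_1\,\tau^2+\frac{32}{15}\sqrt{\frac2\pi}\;\tau^{5/2}+O(\tau^{7/2}),\qquad m_1=-1.77108\ldots \tag{1.1}
$$

Several ingredients have precedents. The transform of Section 2 is a Laplace form of the Brownian scattering operator of [6], and is close to the characteristic function of Liao and Liu [8]. Schur expansions of KP tau functions go back to Sato. Virasoro constraints for Fredholm determinants are due to Adler, Shiota and van Moerbeke [14]. Linear expressions in $F$ for Airy resolvent quantities were found in low orders in [12] and conjectured in general by Bornemann [15], see also [16]. We need a version of this property as a tool and include its proof.

Sections 2 and 3 set up the tools, and Section 4 proves the series. Section 5 shows that it may be integrated over the height term by term. Section 6 treats the two-point function.

## 2 Seeds and their Brownian transform

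*Profiles.* A profile is an upper semicontinuous function $f:\mathbb R\to[-\infty,\infty)$, not identically $-\infty$, with
$$
\kappa(f)=\liminf_{|x|\to\infty}\big(-f(x)/x^2\big)\in(0,\infty].
$$
We call $f$ compact if it equals $-\infty$ outside a bounded interval. In that case $\kappa(f)=\infty$.

Let $h(x,t;f)$ be the KPZ fixed point [6] with initial height $f$. The narrow wedge $\mathfrak d$ equals $0$ at the origin and $-\infty$ elsewhere. As a process in $x$,
$$
h(x,t;\mathfrak d)\overset{\rm law}{=}t^{1/3}\mathcal A(t^{-2/3}x)-x^2/t. \tag{2.1}
$$
For two profiles $f,g$ we study
$$
P_{f,g}(s,t)=\mathbb P\big(h(x,t;f)+g(x)\le t^{1/3}s\ \text{ for all }x\big).
$$
Taking $g$ finite at finitely many points gives all finite-dimensional distributions.

*The transform.* Let $W$ be a two-sided Brownian motion with $W(0)=0$ and $\mathbb E\,W(x)^2=2|x|$. Set $M_f=\max_x(f(x)+W(x))$. If $f=-\infty$ outside $[-a,a]$, define
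$$
B^f(z,w)=\frac{e^{-a(z^2+w^2)}}{z+w}\;\mathbb E\,e^{(z+w)M_f-zW(-a)-wW(a)}=\frac1{z+w}+b^f(z,w). \tag{2.2}
$$
By independence of increments this does not depend on $a$. Note that $b^{\mathfrak d}=0$. For a general profile, let $f^{(n)}$ equal $f$ on $[-n,n]$ and $-\infty$ elsewhere.

**Lemma 1.** *(i) If $f$ is compact, then $b^f$ is entire and $|b^f(z,w)|\le e^{\Lambda(1+|z|^2+|w|^2)}$ for some $\Lambda$.*

*(ii) For every profile, $b^{f^{(n)}}$ converges locally uniformly to an entire function $b^f$, and $b^f(0,0)=\mathbb EM_f$. There is an absolute constant $K$ such that, for every $0<\kappa'<\kappa(f)$ and all large $n$,*
$$
|b^{f^{(n)}}(z,w)|\le C_{f,\kappa'}\,e^{K(|z|^3+|w|^3)/\kappa'}.
$$

*Proof.* Choose $x_0$ and $A>0$ with $f\le A$ and $f(x_0)\ge-A$. Let $f_*$ equal $f$ at $x_0$ and $-\infty$ elsewhere. A Gaussian integral gives
$$
b^{f_*}(z,w)=\big(e^{f(x_0)(z+w)+x_0(z^2-w^2)}-1\big)/(z+w).
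$$
This function satisfies (i), and its value at the origin is $f(x_0)=\mathbb EM_{f_*}$.

Let $f_*\le f'\le f''\le f$ be profiles supported in $[-n,n]$. By (2.2),
$$
b^{f''}-b^{f'}=e^{-n(z^2+w^2)}\,\mathbb E\Big[e^{-zW(-n)-wW(n)}\int_{M_{f'}}^{M_{f''}}e^{(z+w)u}\,du\Big]. \tag{2.3}
$$
Put $\rho=|z|+|w|$ and $W^*=\max_{[-n,n]}|W|$. Both limits of integration are at most $A+W^*$ in modulus. The reflection principle gives
$$
\mathbb P(W^*>u)\le4e^{-u^2/4n},\qquad \mathbb Ee^{\theta W^*}\le8e^{n\theta^2}.
$$
Hence (2.3) is entire, and by the Cauchy–Schwarz inequality
$$
|b^{f''}-b^{f'}|\le6\,e^{(\rho+1)A+9n(\rho+1)^2}\,\mathbb P(M_{f''}>M_{f'})^{1/2}.
$$
The choice $f'=f_*$, $f''=f$ proves (i).

For (ii) take $f'=f^{(n-1)}$ and $f''=f^{(n)}$ with $n$ large. The event $M_{f''}>M_{f'}$ forces $2W^*>\kappa'(n-1)^2-A\ge\kappa'n^2/2$. Its probability is therefore at most $4e^{-\kappa'^2n^3/64}$. Since
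$$
9n(\rho+1)^2-\kappa'^2n^3/256\le432(\rho+1)^3/\kappa',
$$
the differences are summable in $n$, and their sum obeys the stated bound. The value at the origin follows from (2.3) by monotone convergence. ∎

## 3 Tracy–Widom averages

*Symmetric functions.* Let $p_1,p_2,\ldots$ be the power sums, with $\deg p_n=n$ and the convention $p_0=0$. For a partition $\lambda$, let $S_\lambda$ be the Schur function, $\lambda'$ the transposed partition, and $(\alpha|\beta)$ the Frobenius coordinates of $\lambda$ [17]. To a power series $b=\sum b_{ij}z^iw^j$ we associate the minors
$$
b_\lambda=\det(b_{\alpha_i\beta_j}),\qquad b_\emptyset=1.
$$
A polynomial $\phi$ in the $p_n$ is evaluated at $z,w\in\mathbb C^k$ by substituting $p_n=\sum_i\big(z_i^n-(-w_i)^n\big)$. The result is written $\phi(z|w)$. Exchanging $z$ and $w$ sends $p_n$ to $(-1)^{n-1}p_n$, and hence $S_\lambda$ to $S_{\lambda'}$.

Let $\Delta_k=\det\big(1/(z_i+w_j)\big)_{i,j\le k}$. We need the following form of a classical identity.

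**Lemma 2.** *As a power series in $\varepsilon$,*
$$
\det\Big(\frac1{z_i+w_j}+\varepsilon\,b(\varepsilon z_i,\varepsilon w_j)\Big)=\Delta_k\sum_\lambda\varepsilon^{|\lambda|}\,b_\lambda\,S_\lambda(z|w).
$$

*Proof.* By continuity we may assume that the Cauchy matrix $\mathsf C=(1/(z_i+w_j))$ is invertible. Put $\sigma_{\alpha\beta}=\sum_{i,j}w_j^\beta(\mathsf C^{-1})_{ji}z_i^\alpha$.

Border $\mathsf C$ by adding $z_0=-1/y$ and $w_0=-1/x$. Evaluate the new determinant once by a Schur complement and once by Cauchy's product formula. This yields
$$
1+(x+y)\sum_{\alpha,\beta\ge0}\sigma_{\alpha\beta}x^\alpha y^\beta=\frac{H(x)}{H(-y)},\qquad H(x)=\prod_i\frac{1+w_ix}{1-z_ix}=\exp\sum_{n\ge1}\frac{p_nx^n}{n}.
$$
This is the generating function of the hook Schur functions [17, I.3], so $\sigma_{\alpha\beta}=S_{(\alpha|\beta)}(z|w)$.

The determinant in the lemma equals $\Delta_k\det(1+\hat b\,\sigma^{\mathsf T})$, where $\hat b_{\alpha\beta}=\varepsilon^{\alpha+\beta+1}b_{\alpha\beta}$. Expand it by the Cauchy–Binet formula and use Giambelli's formula $S_\lambda=\det(S_{(\alpha_i|\beta_j)})$. ∎

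*The average.* Let $\Gamma=\{1+\rho e^{\pm i\pi/3}:\rho\ge0\}$, oriented upwards. With $\theta(z)=z^3/3-sz$, set
$$
d\nu_k=\prod_{i=1}^ke^{\theta(z_i)+\theta(w_i)}\,\frac{dz_i\,dw_i}{(2\pi i)^2},\qquad
\langle\phi\rangle(s)=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\Gamma^{2k}}\phi(z|w)\,\Delta_k^2\,d\nu_k. \tag{3.1}
$$

All series of this type converge for the same reason. On $\Gamma$ one has $|e^{z^3/3}|\le Ce^{-|z|^3/4}$. Suppose two kernels $B,B'$ are bounded on $\Gamma^2$ by $Ce^{(|z|^3+|w|^3)/10}$. Then Hadamard's inequality gives
$$
\frac1{k!^2}\int\big|\det B(z_i,w_j)\,\det B'(w_i,z_j)\big|\,|d\nu_k|\le\frac{C_1^k\,k^k}{k!^2}, \tag{3.2}
$$
locally uniformly in $s\in\mathbb C$. An additional polynomial $\phi(z|w)$ only changes the constants.

Writing $1/(z+w)=\int_0^\infty e^{-u(z+w)}du$ and applying Andréief's identity, we obtain
$$
\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int\det B(z_i,w_j)\,\Delta_k\,d\nu_k=\det(1-\mathcal K)_{L^2(\mathbb R_+)},\qquad
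\mathcal K(u,v)=\int e^{-uz-vw}B(z,w)\,d\nu_1. \tag{3.3}
$$
For $B=1/(z+w)$ the kernel $\mathcal K$ is the shifted Airy kernel
$$
K_s(u,v)=\int_s^\infty\mathrm{Ai}(x+u)\,\mathrm{Ai}(x+v)\,dx .
$$
Thus $\langle1\rangle=F$.

**Lemma 3.** *For every polynomial $\phi$ and every $n\ge0$,*
$$
\langle p_1\phi\rangle=-\partial_s\langle\phi\rangle,\qquad
\langle p_{n+2}\,\phi\rangle=s\langle p_n\phi\rangle-\sum_{i+j=n-1}\langle p_ip_j\phi\rangle-\sum_{m\ge1}m\Big\langle p_{m+n-1}\frac{\partial\phi}{\partial p_m}\Big\rangle. \tag{3.4}
$$
*Consequently, if $\phi$ has rational coefficients and is homogeneous of degree $d\ge1$, then $\langle\phi\rangle$ is a rational linear combination of the functions $s^jF^{(l)}(s)$ with*
$$
l\ge1,\qquad 2j+l\le d,\qquad 2j+l\equiv d\pmod 3.
$$

*Proof.* The first rule is differentiation under the integral.

For the second, denote the $2k$ points $z_i$ and $-w_i$ by $x_\alpha$, and give them charges $e_\alpha=+1$ and $e_\alpha=-1$ respectively. Then $p_n=\sum e_\alpha x_\alpha^n$. By Cauchy's formula, the weight in (3.1) is
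$$
\omega=\prod_{\alpha<\beta}(x_\alpha-x_\beta)^{2e_\alpha e_\beta}\prod_\alpha e^{e_\alpha\theta(x_\alpha)}.
$$
It has no poles on the contours and decays rapidly along them. Hence $\sum_\alpha\partial_\alpha(x_\alpha^n\phi\,\omega)$ integrates to zero. Its terms are evaluated with the identities
$$
\sum_\alpha nx_\alpha^{n-1}+\sum_{\alpha\ne\beta}e_\alpha e_\beta\frac{x_\alpha^n-x_\beta^n}{x_\alpha-x_\beta}=\sum_{i+j=n-1}p_ip_j,
$$
$$
\sum_\alpha e_\alpha x_\alpha^n\,\theta'(x_\alpha)=p_{n+2}-sp_n,\qquad \sum_\alpha x_\alpha^n\,\partial_\alpha p_m=m\,p_{m+n-1}.
$$
Summing over $k$ gives (3.4).

One of the two rules applies to every nonconstant monomial. The first lowers the degree by one. The second lowers it by two at the cost of a factor $s$, or by three, and never produces a constant monomial. The last assertion follows by induction. ∎

For example,
$$
\langle p_1^n\rangle=(-1)^nF^{(n)},\qquad\langle p_3\rangle=-sF',\qquad\langle p_2^2\rangle=2F',\qquad\langle p_5\rangle=-s^2F'-F''. \tag{3.5}
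$$
The symmetry $z\leftrightarrow w$ gives $\langle S_{\lambda'}\rangle=\langle S_\lambda\rangle$ and $\langle p_2\rangle=\langle p_4\rangle=\langle p_2p_3\rangle=0$. One finds
$$
\langle S_{21}\rangle=\tfrac13(sF'-F'''),\qquad\langle S_{22}\rangle=\tfrac1{12}(F''''-4sF''+2F').
$$
Up to sign, these are two of the expressions obtained from Painlevé II in [12, Appendix 1].

## 4 The exact series

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Let $f,g$ be profiles and $\kappa=\min(\kappa(f),\kappa(g))$. For all real $s$ and all $t>1/(c_0\kappa)$,*
$$
P_{f,g}(s,t)=\sum_{n\ge0}t^{-n/3}\sum_{|\lambda|+|\mu|=n}b^f_\lambda\,b^g_\mu\,\big\langle S_\lambda S_{\mu'}\big\rangle(s). \tag{4.1}
$$
*As a power series in $\varepsilon=t^{-1/3}$, the right side converges locally uniformly for $s\in\mathbb C$ and $|\varepsilon|^3<c_0\kappa$. In particular, for compact $f$ and $g$ it is entire in $(s,\varepsilon)$, and (4.1) holds for every $t>0$.*

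By Lemma 3, each coefficient is a linear differential operator applied to $F$, and it is obtained by a finite recursion. The first terms are
$$
P_{f,g}(s,t)=F(s)-t^{-1/3}\,(\mathbb EM_f+\mathbb EM_g)\,F'(s)+O(t^{-2/3}).
$$

To obtain the Airy process, take $f=\mathfrak d$ and $t=1$. Let $g(x_j)=x_j^2-r_j$ for $j=1,\ldots,m$, and $g=-\infty$ elsewhere. Then, for arbitrary $x_j$ and $r_j$,
$$
\mathbb P\big(\mathcal A(x_j)\le s+r_j,\ j=1,\ldots,m\big)=\sum_{n\ge0}\ \sum_{|\lambda|=n}b^g_\lambda\,\langle S_\lambda\rangle(s). \tag{4.2}
$$
The choice $g(x)=x^2$ on an interval gives the law of the maximum of $\mathcal A$ over that interval in the same way.

*Proof of Theorem 1.* For entire functions $b,b'$ define
$$
D(b,b';s,\varepsilon)=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\Gamma^{2k}}\det\Big(\tfrac1{z_i+w_j}+\varepsilon b(\varepsilon z_i,\varepsilon w_j)\Big)\det\Big(\tfrac1{w_i+z_j}+\varepsilon b'(\varepsilon w_i,\varepsilon z_j)\Big)\,d\nu_k.
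$$

*Step 1: analyticity.* Put $c_0=1/(10K)$, with $K$ from Lemma 1. For $|\varepsilon|^3\le c_0\kappa'$ and $\kappa'<\kappa$, the bound (3.2) applies to $D(b^f,b^g;s,\varepsilon)$. It also applies, uniformly in $n$, to the truncated profiles.

Hence $D(b^f,b^g;s,\varepsilon)$ is holomorphic in the stated domain. By Cauchy's formula, its Taylor coefficients in $\varepsilon$ can be computed under the sum and the integrals. By Lemma 2 they are the coefficients in (4.1). It remains to prove
$$
P_{f,g}(s,t)=D(b^f,b^g;s,t^{-1/3}). \tag{4.3}
$$

*Step 2: compact profiles.* We use the continuum statistics formula of Matetski, Quastel and Remenik [6, Proposition 4.4]. The explicit form of its kernels for compact profiles is recalled in [7, Section 1.1].

Let $f$ and $g$ be supported in $[-a,a]$. Start a Brownian motion with generator $\partial^2$ from $x$ at time $-a$. Let $\Pi^f(x,y)\,dy$ be the probability that it touches the hypograph of $f$ and is in $dy$ at time $a$. For $c$ large, set
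$$
E(u)=\int_{c+i\mathbb R}e^{tz^3/6-az^2+uz}\,\frac{dz}{2\pi i},\qquad
K^f(u,v)=\iint E(x-u)\,\Pi^f(x,y)\,E(y-v)\,dx\,dy.
$$
With $(\varrho\psi)(u)=\psi(r-u)$, the formula states that
$$
\mathbb P\big(h(x,t;f)+g(x)\le r\text{ for all }x\big)=\det\big(1-K^f\varrho K^g\varrho\big)_{L^2(\mathbb R)}. \tag{4.4}
$$
The determinant is a Fredholm series, and so it is unchanged under conjugation by a multiplication operator.

Write the Brownian path as $\xi-W(\cdot)$, where $\xi$ is its value at time $0$. It touches the hypograph exactly when $\xi\le M_f$. Integrating over $\xi$ gives, for $\operatorname{Re}(z+w)>0$,
$$
e^{-a(z^2+w^2)}\iint e^{xz+yw}\,\Pi^f(x,y)\,dx\,dy=B^f(z,w).
$$
Therefore
$$
K^f(u,v)=\iint_{(c+i\mathbb R)^2}e^{t(z^3+w^3)/6-uz-vw}\,B^f(z,w)\,\frac{dz\,dw}{(2\pi i)^2}.
$$

For large $c$ the integrand has Gaussian decay. By Plancherel's theorem, $e^{cu}K^f(u,v)e^{cv}$ and $e^{-cu}K^g(r-u,r-v)e^{-cv}$ are then Hilbert–Schmidt kernels. Their product is conjugate to the operator in (4.4). It is also unitarily equivalent to the product of the two operators on $L^2(c+i\mathbb R,\,dz/2\pi i)$ with kernels
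$$
e^{t(z^3+w^3)/6}B^f(z,w)\qquad\text{and}\qquad e^{t(w^3+z^3)/6-r(w+z)}B^g(w,z).
$$
Expanding the determinant of this product shows that (4.4) equals
$$
\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int\det B^f(z_i,w_j)\,\det B^g(w_i,z_j)\prod_{i=1}^ke^{t(z_i^3+w_i^3)/3-r(z_i+w_i)}\,\frac{dz_i\,dw_i}{(2\pi i)^2}.
$$

For $z=c+\zeta$ with $\pi/3\le|\arg\zeta|\le\pi/2$, one has $\operatorname{Re}z^3\le c^3+3c^2|\zeta|-\tfrac32c|\zeta|^2$. By Lemma 1(i), for large $c$ each line can therefore be bent to the rays at angles $\pm\pi/3$. The vertex can then be moved to any positive point. Now put $r=t^{1/3}s$ and replace $(z,w)$ by $t^{-1/3}(z,w)$. This gives (4.3).

*Step 3: general profiles.* The fixed point has the representation $h(x,t;f)=\sup_y\big(f(y)+\mathcal L(y,0;x,t)\big)$, where $\mathcal L$ is the directed landscape [18, 19]. Hence $P_{f^{(n)},g^{(n)}}$ decreases to $P_{f,g}$. The right side of (4.3) converges by Lemma 1(ii) and dominated convergence. ∎

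## 5 Integrating over the height

Moments require an integration over $s$, and for this local uniformity is not enough. The difficulty lies at $s\to-\infty$, where for complex $\varepsilon$ there is no probabilistic bound. We show that the cubic decay of $F$ wins by a logarithm.

**Proposition 1.** *Let $b$ be entire with $|b(z,w)|\le\delta\,e^{\Lambda(1+|z|^2+|w|^2)}$, where $0<\delta\le1$. For every $R>0$ there is a constant $C=C(\Lambda,R)$ such that*
$$
|D(b,0;s,\varepsilon)-F(s)|\le C\,\delta\,e^{-|s|}\qquad\text{for all } s\in\mathbb R,\ |\varepsilon|\le R.
$$

*Proof.* By (3.3), $D(b,0;s,\varepsilon)=\det(1-K_s-T)$, where
$$
T=\sum_{i,j\ge0}\varepsilon^{i+j+1}b_{ij}\;a_i\otimes a_j,\qquad a_i(u)=(-1)^i\mathrm{Ai}^{(i)}(s+u).
$$
Cauchy's estimate on circles of radii $\sqrt{i+1}$ and $\sqrt{j+1}$ gives $|b_{ij}|\le\delta e^{\Lambda(i+j+3)}/\sqrt{i!\,j!}$.

Let $L\ge1$. Plancherel's theorem on the line $\operatorname{Re}z=L^2$, together with $X^i\le i!\,L^{-2i}e^{L^2X}$, yields
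$$
\|a_i\|^2\le e^{-2L^2s}\int_{\mathbb R}e^{2L^2x}\mathrm{Ai}^{(i)}(x)^2\,dx=\frac{e^{-2L^2s}}{2\pi}\int_{\mathbb R}(L^4+y^2)^i\,e^{\frac23L^6-2L^2y^2}dy\le\frac{i!}{L^{2i}}\,e^{2L^6-2L^2s}.
$$

Suppose that $\eta=Re^\Lambda/L\le\frac12$. The terms of $T$ with $i<n$ form an operator of rank at most $n$, and the remaining terms are bounded by a geometric series. So the singular values $\sigma_0\ge\sigma_1\ge\cdots$ of $(1-K_s)^{-1}T$ satisfy
$$
\sigma_n\le\delta N\eta^n,\qquad N=4R\,e^{3\Lambda+2L^6-2L^2s}\,\|(1-K_s)^{-1}\|.
$$
Since $|\det(1-X)-1|\le\prod_n(1+\sigma_n(X))-1$ and $\delta\le1$, we obtain
$$
|D(b,0;s,\varepsilon)-F(s)|\le\delta\,F(s)\Big(\prod_{n\ge0}(1+N\eta^n)-1\Big). \tag{5.1}
$$

Let $s_0$ be large. For $s\ge-s_0$ take $L=\max(1,2Re^\Lambda)$. The operator $K_s$ decreases with $s$, and $\|K_{-s_0}\|<1$ because $F(-s_0)>0$. Hence $N\le Ce^{-|s|}$, and (5.1) gives the claim.

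For $s<-s_0$ take $L=|s|^{1/4}$. Then $\log(1/\eta)\ge\frac18\log|s|$. By the Addendum below, $N\le N_1=e^{C|s|^{3/2}}$. At most $1+\log N_1/\log(1/\eta)$ indices $n$ have $N_1\eta^n\ge1$. Each of them contributes a factor of at most $2N_1$, and all other indices together contribute at most $e^2$. So the product in (5.1) is bounded by
$$
\exp\big(C|s|^3/\log|s|\big).
$$
On the other hand, $\log F(s)\sim-|s|^3/12$ by [4, 20]. This proves the claim. ∎

For $\phi$ without constant term, put
$$
[\phi]=-\int_{\mathbb R}\langle\phi\rangle\,ds.
$$
All derivatives of $F$ decay rapidly at both ends, so we may integrate by parts. By Lemma 3, $[S_\lambda]$ is then a rational linear combination of the moments $m_j$ with
$$
2j+1\le|\lambda|,\qquad 2j+1\equiv|\lambda|\pmod3. \tag{5.2}
$$
Also $[p_1\phi]=0$ whenever $\phi$ has no constant term. By (3.5), the only monomials of degree at most five with a nonzero integral are
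$$
[p_1]=1,\qquad[p_3]=m_1,\qquad[p_2^2]=-2,\qquad[p_5]=m_2. \tag{5.3}
$$

Proposition 1, Cauchy's formula and Fubini's theorem now give, for all $\varepsilon\in\mathbb C$,
$$
\int_{\mathbb R}\big(F(s)-D(b,0;s,\varepsilon)\big)\,ds=\sum_{n\ge1}\varepsilon^n\sum_{|\lambda|=n}b_\lambda\,[S_\lambda]. \tag{5.4}
$$
For $b=b^f$ and $\varepsilon=t^{-1/3}$, the left side equals $t^{-1/3}\,\mathbb Eh(0,t;f)-m_1$. This proves the following statement.

**Corollary 1.** *For every compact profile $f$ and every $t>0$,*
$$
\mathbb E\,h(0,t;f)=m_1t^{1/3}+\mathbb EM_f+\sum_{n\ge3}t^{-(n-1)/3}\sum_{|\lambda|=n}b^f_\lambda\,[S_\lambda].
$$

### Addendum: a bound on the resolvent

We prove that
$$
\|(1-K_{-\sigma})^{-1}\|\le e^{C\sigma^{3/2}}\qquad\text{for large }\sigma.
$$
Sharp asymptotics were predicted in [4] and established by Bothner [21]. The crude bound has a short proof.

For a unit vector $\varphi\in L^2(\mathbb R_+)$, let $\psi(x)=\int_0^\infty\mathrm{Ai}(x+u)\varphi(u)\,du$. The Airy transform is unitary, so $\|\psi\|_{L^2(\mathbb R)}=1$ and
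$$
d^2:=\big(\varphi,(1-K_{-\sigma})\varphi\big)=\int_{-\infty}^{-\sigma}|\psi|^2.
$$
The function $\psi$ is entire. Plancherel's theorem on the line $\operatorname{Re}z=c=(1+|x|)^{1/2}$ gives, for complex $x$,
$$
|\psi(x)|^2\le\int_{\mathbb R}e^{2cu}|\mathrm{Ai}(x+u)|^2\,du\le e^{\frac23c^3+2c|x|+|x|^2/2c}\le e^{4(1+|x|)^{3/2}}.
$$

Hence the primitive $\Psi(x)=\int_{-\sigma}^x\psi$ is bounded by $N_2=e^{C\sigma^{3/2}}$ on the disc $|x|\le4\sigma$. On the segment $[-2\sigma,-\sigma]$ it is bounded by $\sqrt\sigma\,d\le dN_2$. The two-constants theorem in the slit disc gives $|\Psi|\le d^\vartheta N_2$ for $|x|\le3\sigma$. Here $\vartheta\in(0,1)$ does not depend on $\sigma$, by scaling.

By Cauchy's estimate, $|\psi|\le d^\vartheta N_2$ on $[-\sigma,\sigma]$. Therefore
$$
1=\int_{\mathbb R}|\psi|^2\le d^2+2\sigma\,d^{2\vartheta}N_2^2+\operatorname{tr}K_\sigma.
$$
For large $\sigma$ we have $\operatorname{tr}K_\sigma\le\frac12$. It follows that $d\ge e^{-C'\sigma^{3/2}}$, which is the assertion.

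## 6 The two-point function

Let $Q_0(r)=\mathbb P(W(1)>r)$. For all integers $n$, define $Q_n$ through $Q_{n+1}(r)=\int_r^\infty Q_n$ and $Q_{n-1}=-Q_n'$. Thus $Q_{-1}$ is the Gaussian density of variance 2, and
$$
Q_n(0)=\frac1{2\,\Gamma(1+n/2)},\qquad rQ_{n-1}=2Q_{n-2}-nQ_n. \tag{6.1}
$$

**Theorem 2.** *Let $Z_\tau=(\mathcal A(\tau)-\mathcal A(0))/\sqrt\tau$. For all $\tau>0$ and $r\in\mathbb R$,*
$$
\mathbb E(Z_\tau-r)_+=\sum_{n\ge0}\tau^{n/2}\,V_n(r),\qquad C(\tau)=4\sum_{n\ge0}\tau^{1+n/2}\int_0^\infty V_n(r)\,dr. \tag{6.2}
$$
*The first series is entire in $(r,\sqrt\tau)$ and the second is entire in $\sqrt\tau$. Each $V_n$ is a linear combination of the moments $m_j$ with $2j\le n$ and $2j\equiv n\pmod 3$, whose coefficients are rational polynomials in the $Q_k$. The first terms are*
$$
V_0=Q_1,\qquad V_1=0,\qquad V_2=\tfrac23m_1Q_{-1},\qquad V_4=\tfrac2{15}m_2Q_{-3},
$$
$$
V_3=Q_0+\tfrac13Q_{-2}-Q_2+Q_4+Q_1^2-Q_1Q_3-Q_0Q_2+\tfrac12Q_2^2 ,
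$$
*and (1.1) holds.*

Differentiating twice in $r$ gives a series for the density of $Z_\tau$, which converges at every distance $\tau$.

*Proof. Step 1: the two-point law.* Let $g(0)=0$, $g(1)=-r$, and $g=-\infty$ elsewhere. Write $b^r$ for $b^g$. Apply (2.3) with $f'=\mathfrak d$ and $f''=g$, and use $\mathbb E[e^{-wW(1)-w^2};W(1)>y]=Q_0(y+2w)$. This gives
$$
b^r(z,w)=\int_0^\infty e^{(z+w)u}\,Q_0(r+u+2w)\,du=\sum_{n,k\ge0}(z+w)^n\,\frac{(-2w)^k}{k!}\,Q_{n+1-k}(r). \tag{6.3}
$$
Put $\varepsilon=\sqrt\tau$. By (2.1), (4.3) and the symmetry $z\leftrightarrow w$,
$$
\mathbb P\big(\mathcal A(0)\le s,\ \mathcal A(\tau)\le s+\varepsilon r\big)=D\big(b^{\,r-\varepsilon^3},0;s,\varepsilon\big). \tag{6.4}
$$
The shift by $\varepsilon^3$ compensates for the parabola in (2.1).

*Step 2: convergence.* For $y\ge0$ and complex $\xi$, the Cauchy–Schwarz inequality gives
$$
|Q_0(y+\xi)|=\big|\mathbb E\big[e^{-\xi W(1)/2-\xi^2/4};\,W(1)>y\big]\big|\le2e^{|\xi|^2-y^2/8}.
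$$
Let $r\ge0$, and let $\zeta$ range over a bounded subset of $\mathbb C$. By (6.3), $b^{r+\zeta}$ satisfies the hypothesis of Proposition 1 with $\delta=e^{-r^2/8}$ and a fixed $\Lambda$. Consequently
$$
V(r,\varepsilon)=\frac1\varepsilon\int_{\mathbb R}\Big(F(s)-D\big(b^{\,r-\varepsilon^3},0;s,\varepsilon\big)\Big)\,ds
$$
is entire in $(r,\varepsilon)$. There is no pole, since the integral vanishes at $\varepsilon=0$. By the maximum principle, $|V(r,\varepsilon)|\le C_Re^{-r^2/8}$ for $r\ge0$ and $|\varepsilon|\le R$.

For $\varepsilon>0$ and real $r$, the integrand equals $\mathbb P\big(\mathcal A(0)\le s<\mathcal A(\tau)-\varepsilon r\big)$ by (6.4). Hence $V(r,\varepsilon)=\mathbb E(Z_\tau-r)_+$.

The Airy process is stationary and invariant under reflection, so $Z_\tau$ is symmetric. Therefore
$$
C(\tau)=2\tau\,\mathbb E(Z_\tau)_+^2=4\tau\int_0^\infty V(r,\sqrt\tau)\,dr .
$$
The Gaussian bound on $V$ shows that this is entire in $\sqrt\tau$ and may be expanded term by term. This proves (6.2).

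By (5.4),
$$
V(r,\varepsilon)=\sum_{n\ge1}\varepsilon^{n-1}\sum_{|\lambda|=n}[S_\lambda]\;b_\lambda^{\,r-\varepsilon^3}. \tag{6.5}
$$
Together with (5.2) and (6.3), this gives the stated form of $V_n$.

*Step 3: the first coefficients.* From (6.3),
$$
b_{00}=Q_1,\qquad b_{10}=Q_2,\qquad b_{01}=Q_2-2Q_0,\qquad b_{11}=2Q_3-2Q_1,
$$
$$
b_{30}=Q_4,\qquad b_{21}=3Q_4-2Q_2,\qquad b_{12}=3Q_4-4Q_2+2Q_0,\qquad b_{03}=Q_4-2Q_2+2Q_0-\tfrac43Q_{-2}.
$$
By (5.3), $V_0=Q_1$ and $V_1=0$.

For $|\lambda|=n$, the coefficient of $p_n$ in $S_\lambda$ is $(-1)^j/n$ if $\lambda$ is the hook $(i|j)$, and zero otherwise. Moreover, $\sum_{i+j=n-1}(-1)^jb_{ij}$ is the coefficient of $z^{n-1}$ in $b^r(z,-z)=Q_1(r-2z)$. Taking $n=3$ and $n=5$ gives $V_2$ and $V_4$.

For $\lambda=(4),(31),(22),(211),(1111)$, the coefficient of $p_2^2$ in $S_\lambda$ is $\frac18,-\frac18,\frac14,-\frac18,\frac18$ respectively. The shift in $Q_1(r-\varepsilon^3)$ contributes $Q_0$ at the same order. Hence
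$$
V_3=Q_0+\tfrac14\,(b_{21}+b_{12}-b_{30}-b_{03})-\tfrac12\,(b_{00}b_{11}-b_{01}b_{10}),
$$
which is the stated expression.

By (6.1), the integrals of $V_0$, $V_2$ and $V_4$ over $r\ge0$ are $\frac12$, $\frac13m_1$ and $0$. The four linear terms of $V_3$ contribute
$$
\frac1{\sqrt\pi}\Big(1+\frac16-\frac23+\frac4{15}\Big)=\frac{23}{30\sqrt\pi}.
$$

For the quadratic terms, put $J_{a,b}=\sqrt\pi\int_0^\infty Q_aQ_b$. Integration by parts and (6.1) give
$$
J_{a,a-2}=\sqrt\pi\,Q_a(0)Q_{a-1}(0)-J_{a-1,a-1},\qquad(2a+1)J_{a,a}=4J_{a,a-2}.
$$
Starting from $J_{-1,-1}=1/(4\sqrt2)$, we find $J_{0,0}=1-1/\sqrt2$ and then
$$
J_{1,1}=\frac{2\sqrt2-2}3,\qquad J_{2,0}=\frac{7-4\sqrt2}6,\qquad J_{2,2}=\frac{14-8\sqrt2}{15},\qquad J_{3,1}=\frac{8\sqrt2-9}{15}.
$$
So $J_{1,1}-J_{3,1}-J_{2,0}+\frac12J_{2,2}=\frac{8\sqrt2}{15}-\frac{23}{30}$, and
$$
\int_0^\infty V_3(r)\,dr=\frac8{15}\sqrt{\frac2\pi}.
$$
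Inserting these values in (6.2) proves (1.1). ∎

## 7 What is gained?

*Droplet and facet edge.* The limiting statistics of these models at any number of points are given by the single function $F$ and Gaussian integrals, through (4.2). The two-point function is determined at every distance by the moments of $F$. The first correction to Brownian roughness measures the Tracy–Widom mean. The next one, of order $\tau^{5/2}$, shows that $C''$ has a square-root singularity at the origin.

*Dependence on the geometry.* A point stressed in [1] is that scaling functions depend on the initial shape. For localized seeds, (4.1) makes this dependence explicit. The seed enters only through the Brownian minors $b^f_\lambda$, while the averages $\langle S_\lambda S_{\mu'}\rangle$ are the same for all seeds. For $f(x)=-\kappa x^2$ and $g=\mathfrak d$, the series gives the law of $\sup_x\big(\mathcal A(x)-(1+\kappa t)x^2\big)$ whenever $\kappa t>1/c_0$. We have not determined the optimal $c_0$. Flat and stationary initial data have different limit laws and are not covered.
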